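\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Consistency of network rank selection by edge cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge cross-validation selects the rank of a network model by hiding random node pairs and predicting them from a truncated singular value decomposition. Existing theory shows only that the selected rank is not too small. We prove that it is exactly right with probability tending to one, with no penalty, a fixed training proportion, and every rank up to the number of nodes $n$ as a candidate. When degrees are at least of order $\log n$, the smallest nonzero singular value of the probability matrix need only exceed a constant times the square root of the degree. This is optimal up to the constant, and the rank may grow with $n$. For sparser networks we find the exact threshold of the method, which for block models lies at degrees of order $(\log n/\log\log n)^{1/2}$.
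\end{abstract}

\section{Introduction}

Many network models, including block models and random dot product graphs, have a matrix of edge probabilities of low rank $K$, and fitting them starts with a choice of $K$. Li, Levina \& Zhu (2020) proposed to make this choice by edge cross-validation (ECV), which holds out a random set of node pairs, completes the remaining matrix at each candidate rank, and compares the prediction errors. Their Theorem 2 states that the selected rank $\hat K$ satisfies $\p(\hat K<K)\to0$ for random dot product graphs. It requires degrees of larger order than $n^{1/3}\log^{4/3}n$, and nonzero eigenvalues that are well separated and of the same order as the degree.

This guarantee is one-sided, as are those for the node splitting method of Chen \& Lei (2018), the subsampling method of Chakrabarty et al.\ (2025), and the fission method of Wang \& Wang (2026). The last paper records the exclusion of over-selection as an open question. Experience with regression, where cross-validation with a fixed training proportion does over-select (Shao, 1993), suggests that the method has to be modified. Yang et al.\ (2025) obtain consistency for block models by adding a complexity penalty, and Chen et al.\ (2021) replace minimization of the loss by tests on cross-validated eigenvalues. There are also consistent estimators not based on cross-validation; see Han et al.\ (2019) and Le \& Levina (2022).

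In this paper we show that ECV for rank selection needs no modification: $\p(\hat K=K)\to1$. Our result holds under the assumptions of Li et al.\ (2020), and extends to the weakest possible signal, to growing rank, and to all degrees down to a threshold that we determine exactly.

The analogy with regression fails because a superfluous eigenvector adds about $n$ parameters rather than one, and increases the Frobenius error by the square of its eigenvalue. This effect is well understood for homogeneous Gaussian noise (Perry, 2009; Gavish \& Donoho, 2014). The difficulty in ECV is to show that the test set sees the added error. At full rank, the fit reproduces the training edges and vanishes on every test pair. In sparse networks the leading noise eigenvectors are localized near high-degree nodes, and almost all of their contribution also lies on training edges. We therefore do not try to prove delocalization. We use instead the fact that the added matrix commutes with the training adjacency matrix, and show that a low-rank matrix with this property cannot avoid the test set.

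\section{The ECV algorithm for rank selection}

\subsection{Notation and model}

Let $A$ be the adjacency matrix of an undirected network on $n$ nodes without loops. The entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $M_{ij}$, where $M\in[0,1]^{n\times n}$ is symmetric. Let $d\in[1,n]$ satisfy $\max_{ij}M_{ij}\le\rho=d/n$, and put $m_i=\sum_jM_{ij}$. We write $\sigma_k(\cdot)$ for the $k$th largest singular value, and $\norm{\cdot}$, $\norm{\cdot}_F$, $\norm{\cdot}_*$ and $\norm{\cdot}_\infty$ for the spectral, Frobenius, nuclear and largest-entry norms. The largest row norm is $\norm{\cdot}_{2,\infty}$. The quantities $M$, $d$ and $K$ may depend on $n$. An event holds with high probability if its probability tends to one.

\subsection{The ECV procedure}

Let $P_\Omega A$ be the matrix $A$ with the entries outside $\Omega$ set to zero, and let $S_H(\cdot,k)$ be the rank $k$ truncated singular value decomposition. We study Algorithm 2 of Li et al.\ (2020) with squared error loss.

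\begin{algo}\label{algo}
Input: $A$, a training proportion $p\in(0,1)$, a number of splits $N$, and a largest rank $K_{\max}$.
\begin{enumerate}
\item In each split, put every unordered pair of distinct nodes into $\Omega$ independently with probability $p$. Let $T$ be the set of ordered pairs $(i,j)$, $i\ne j$, that are not selected.
\item For $k=1,\dots,K_{\max}$, compute $\hat A_k=S_H(P_\Omega A/p,k)$ and $L_k=\sum_{(i,j)\in T}\{A_{ij}-(\hat A_k)_{ij}\}^2$.
\item Return the value $\hat K$ of $k$ that minimizes the average of $L_k$ over the splits.
\end{enumerate}
\end{algo}

Throughout, $p$ and $N$ are fixed. Ties between singular values may be broken by any rule that depends only on $P_\Omega A$.

\subsection{Theoretical justification}

Since $d$ is only an upper bound, we need to assume that it reflects the actual degrees.

\begin{assumption}\label{ass:deg}
For a constant $\gamma>0$, one of the following holds:
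(a) $m_i\ge\gamma d$ for all $i$;
(b) $d/\log n\to\infty$ and $\sum_jM_{ij}m_j\ge\gamma d\,m_i$ for all $i$.
\end{assumption}

The inequality in (b) follows from (a). It allows nodes of arbitrarily small degree, provided their neighbours have degree of order $d$ on average.

\begin{assumption}\label{ass:coh}
The $n\times K$ matrix $U$ of orthonormal eigenvectors of $M$ with nonzero eigenvalues satisfies $K\rho\norm{U}_{2,\infty}^2\to0$.
\end{assumption}

\begin{theorem}[Consistency at the optimal signal strength]\label{thm:1}
Let $M$ have rank $K\ge1$ and satisfy Assumptions \ref{ass:deg} and \ref{ass:coh}, and let $d\ge c_0\log n$ for a constant $c_0>0$. There is a constant $C_*=C_*(p,\gamma,c_0)$ such that, if
\[
\sigma_K(M)\ge C_*\sqrt d,
\]
then $\p(\hat K=K)\to1$ for every choice of $K_{\max}$ with $K\le K_{\max}\le n$.
\end{theorem}

No eigenvalue gaps, bound on the condition number, or positive semi-definiteness are needed. Assumption \ref{ass:coh} is usually redundant, because
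\begin{equation}\label{eq:auto}
\norm{U}_{2,\infty}^2\le\rho d/\sigma_K(M)^2,\qquad K\le d^2/\sigma_K(M)^2 .
\end{equation}
Under the signal condition it therefore holds automatically if $K\rho^2\to0$. This covers \emph{every} rank when $d=o(n^{2/3})$, and bounded rank when $d=o(n)$. It also holds at any density if $K=o(\sqrt n)$ and the coherence $n\norm{U}_{2,\infty}^2/K$ is bounded.

\begin{remark}
No estimator is consistent if $C_*$ is replaced by $1/5$, by a standard second moment argument (see Mossel et al., 2015). Take $M_0=(\rho/2)\one\one^T$ and $M_z=M_0+\sqrt d\,zz^T/(4n)$ with $z$ uniform on $\{\pm1\}^n$. Then $\sigma_2(M_z)\sim\sqrt d/4$ with high probability. The likelihood ratio of the mixture to $M_0$ has second moment at most $\e\exp\{\ip{z,z'}^2/(8n)\}\le(4/3)^{1/2}$, where $z'$ is an independent copy of $z$. Hence an estimator that returns $1$ with high probability under $M_0$ also does so under the mixture.
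\end{remark}

For sparser networks, the role of $\sqrt d$ is taken over by the square root of the largest observed degree. That degree is asymptotic to
\[
\ell_n=\frac{\log n}{\log(\log n/d)} .
\]
The next theorem shows that ECV counts exactly the singular values of $pM$ that exceed $\sqrt{\ell_n}$.

\begin{theorem}[Exact threshold for sparse networks]\label{thm:2}
Let $d=o(\log n)$ and let Assumption \ref{ass:deg}(a) hold. Suppose that for some $K\ge1$ and a constant $\epsilon\in(0,1)$,
\[
p\,\sigma_K(M)\ge(1+\epsilon)\sqrt{\ell_n},\qquad p\,\sigma_{K+1}(M)\le(1-\epsilon)\sqrt{\ell_n}.
\]
If $M$ has rank $K$, then $\p(\hat K=K)\to1$ whenever $K\le K_{\max}\le n$. If $M$ has arbitrary rank, the same holds whenever $K\le K_{\max}=o(n)$.
\end{theorem}

In both theorems we prove that $L_k>L_K$ for all candidates $k\ne K$ simultaneously, with high probability, in a single split. The conclusions therefore persist under stability selection with a fixed number of repetitions.

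\section{Examples of ECV for model selection}

\subsection{Random dot product graphs}

The following corollary contains the setting of Theorem 2 of Li et al.\ (2020), with $d=n\rho_n$ in their notation. It makes the conclusion two-sided and lowers the required degree from $n^{1/3}\log^{4/3}n$ to $\log n$.

\begin{corollary}
Let $M$ have rank $K$, with $\sigma_K(M)\ge d/\psi$ for a constant $\psi$. If $d/\log n\to\infty$, then $\p(\hat K=K)\to1$ whenever $K\le K_{\max}\le n$.
\end{corollary}

\begin{proof}
Assumption \ref{ass:coh} follows from \eqref{eq:auto}. The $i$th column $M_i$ lies in the range of $M$, so
\[
\sigma_K(M)\frac{m_i}{\sqrt n}\le\norm{MM_i}\le\sum_jM_{ij}(\rho m_j)^{1/2}\le\Big(\rho m_i\sum_jM_{ij}m_j\Big)^{1/2}.
\]
Thus Assumption \ref{ass:deg}(b) holds with $\gamma=\psi^{-2}$, and Theorem \ref{thm:1} applies.
\end{proof}

\subsection{Block models}

Let $M_{ij}=\rho\,\theta_i\theta_j(B_0)_{c_ic_j}$, where $B_0$ is a fixed nonsingular symmetric $K\times K$ matrix with entries in $[0,1]$. Suppose that the $\theta_i\le1$ and the community proportions are bounded away from zero. This includes the stochastic block model and its degree corrected version. Put $h_n=(2\log n/\log\log n)^{1/2}$.

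\begin{corollary}
If $\liminf p\,\sigma_K(M)/h_n>1$, then $\p(\hat K=K)\to1$ whenever $K\le K_{\max}\le n$. If instead the ratios $p\,\sigma_j(M)/h_n$, $j\le K$, have finite limits different from $1$, the first above $1$ and the last below $1$, then $\p(\hat K=K)\to0$.
\end{corollary}

\begin{proof}
Assumption \ref{ass:deg}(a) holds and $\sigma_j(M)\asymp d$ for $j\le K$. Pass to a subsequence. If $d\ge c_0\log n$, apply Theorem \ref{thm:1}. If $\sqrt{\log n}\le d=o(\log n)$, then $\sigma_K(M)^2/\ell_n\to\infty$. If $d\le\sqrt{\log n}$, then $\ell_n\sim h_n^2$. Theorem \ref{thm:2} covers these two cases. Under the second hypothesis it gives $L_{K'}<L_K$, where $K'$ is the number of limits above $1$.
\end{proof}

\section{Discussion}

The threshold in Theorem \ref{thm:2} belongs to the method and not to the problem, since non-backtracking estimators can succeed at bounded degree (Le \& Levina, 2022). Several questions remain. We have not found the best constant in Theorem \ref{thm:1}, nor removed Assumption \ref{ass:coh} for degrees of order $n^{2/3}$ or more. Our proofs concern the squared error loss and the model-free Algorithm \ref{algo}. They do not address Algorithm 3 of Li et al.\ (2020), which fits block models after $k$-means clustering.

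\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=0pt}
\item Abbe, E., Fan, J., Wang, K. \& Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48, 1452--1474.
\item Benaych-Georges, F., Bordenave, C. \& Knowles, A. (2019). Largest eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 47, 1653--1676.
\item Chakrabarty, S., Sengupta, S. \& Chen, Y. (2025). Network cross-validation and model selection via subsampling. arXiv:2504.06903.
\item Chen, F., Roch, S., Rohe, K. \& Yu, S. (2021). Estimating graph dimension with cross-validated eigenvalues. arXiv:2108.03336.
\item Chen, K. \& Lei, J. (2018). Network cross-validation for determining the number of communities in network data. \emph{J. Am. Statist. Assoc.} 113, 241--251.
\item Eldridge, J., Belkin, M. \& Wang, Y. (2017). Unperturbed: spectral analysis beyond Davis--Kahan. arXiv:1706.06516.
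\item Foygel, R. \& Srebro, N. (2011). Concentration-based guarantees for low-rank matrix reconstruction. In \emph{Conference on Learning Theory}.
\item Gavish, M. \& Donoho, D. L. (2014). The optimal hard threshold for singular values is $4/\sqrt3$. \emph{IEEE Trans. Inform. Theory} 60, 5040--5053.
\item Han, X., Yang, Q. \& Fan, Y. (2019). Universal rank inference via residual subsampling with application to large networks. arXiv:1912.11583.
\item Lata{\l}a, R., van Handel, R. \& Youssef, P. (2018). The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214, 1031--1080.
\item Le, C. M. \& Levina, E. (2022). Estimating the number of communities by spectral methods. \emph{Electron. J. Statist.} 16.
\item Le, C. M., Levina, E. \& Vershynin, R. (2017). Concentration and regularization of random graphs. \emph{Random Struct. Algor.} 51, 538--561.
\item Lei, J. \& Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43, 215--237.
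\item Li, T., Levina, E. \& Zhu, J. (2020). Network cross-validation by edge sampling. \emph{Biometrika} 107, 257--276. arXiv:1612.04717.
\item Mossel, E., Neeman, J. \& Sly, A. (2015). Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Relat. Fields} 162, 431--461.
\item Perry, P. O. (2009). Cross-validation for unsupervised learning. arXiv:0909.3052.
\item Rudelson, M. \& Vershynin, R. (2007). Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM} 54.
\item Shao, J. (1993). Linear model selection by cross-validation. \emph{J. Am. Statist. Assoc.} 88, 486--494.
\item Talagrand, M. (1996). A new look at independence. \emph{Ann. Probab.} 24, 1--34.
\item Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.
\item Wang, Z. \& Wang, J. (2026). Fission cross-validation for binary networks. arXiv:2612.01092.
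\item Yang, B., Chen, Y. \& Yang, Y. (2025). Penalized network cross-validation for nested models by edge-sampling. arXiv:2506.14244.
\end{list}}

\appendix
\section{Proofs}

We consider a single split. We call the settings of Theorems \ref{thm:1} and \ref{thm:2} Case I and Case II, and put $\Delta=d$ in Case I and $\Delta=\ell_n$ in Case II. Constants $c,C>0$ depend only on $p$, $\gamma$, and $c_0$ or $\epsilon$. They do not depend on $C_*$, which is chosen last. Bounds on random quantities hold with high probability, uniformly in the indices involved.

Put $q=1-p$, $B=pM$, $\sigma=\sigma_K(B)$, and
\[
Y=P_\Omega A,\qquad W=Y-\e Y,\qquad W'=Y-B .
\]
Then $Y$ is a graph with independent edges, $W$ has zero diagonal, and $\norm{W-W'}\le\rho$. Edges and degrees always refer to $Y$. Let $(\lambda_a,u_a)$ be its eigenpairs, with $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and put
\[
Y_k=\sum_{a\le k}\lambda_au_au_a^T=p\hat A_k,\qquad D_k=Y_k-Y_K,\qquad E=Y_K-B .
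\]
In Case II, let the columns of $U$ be the eigenvectors of $B$ whose eigenvalues are at least $1/\log n$ in absolute value. Let $P=UU^T$, let $\hat P$ project onto the span of $u_1,\dots,u_K$, and let $I_J$ project onto the coordinates in $J$. The superscript $\perp$ marks a complementary projection. We write $U_i$ for a row of $U$, $X_j$ for a column of a symmetric matrix $X$, and $\circ$ for the entrywise product. The Frobenius inner product and norm restricted to $T$ are $\ip{\cdot,\cdot}_T$ and $\norm{\cdot}_T$.

Since $K\sigma^2\le d^2$, in both cases
\[
K\le d\le\Delta\le d\log n,\qquad d^2\ge\log n/\log\log n .
\]
The ratio $\sqrt d/\sigma$ is at most $1/(pC_*)$ in Case I, and tends to zero in Case II. In Case II, $\norm{U_i}\le dn^{-1/2}\log n$. In Case I, $\nu=\norm{U}_{2,\infty}^2$ satisfies $K/n\le\nu\le\rho$, so Assumption \ref{ass:coh} gives
\begin{equation}\label{eq:K}
K\nu^2\to0,\qquad K^2\rho=o(n),\qquad K=o(n).
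\end{equation}

Let $V_{ij}=\e W_{ij}^2$, $V_j=\sum_iV_{ij}$ and $v_j=\norm{W_j}^2$. The inequality in Assumption \ref{ass:deg}(b) yields a node $j$ with $m_j\ge\gamma d$. Applied at that node, it gives $\sum_im_i\ge\gamma^2nd$. As $pqM_{ij}\le V_{ij}\le M_{ij}$ for $i\ne j$,
\begin{equation}\label{eq:V}
\sum_jV_j\ge cnd,\qquad \sum_iV_{ij}V_i\ge c\,dV_j-2\rho d\quad\text{for all }j .
\end{equation}

Besides standard scalar tail bounds, we use the following results.
\begin{enumerate}
\item[(R1)] For $d\ge c_0\log n$, $\norm W\le C\sqrt d$ with probability at least $1-n^{-20}$ (Lei \& Rinaldo, 2015, Theorem 5.2).
\item[(R2)] In Case II, $\norm W^2$ and the largest degree are at most $\{1+o(1)\}\ell_n$ with high probability (Benaych-Georges et al., 2019, \S1).
\item[(R3)] With high probability, if deleting the edges at no more than $10n/d$ nodes leaves a graph $Y^\circ$ with degrees at most $2d$, then $\norm{Y^\circ-\e Y}\le C\sqrt d$ (Le et al., 2017, Theorem 1.1).
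\item[(R4)] Let $G$ be a sum of independent positive semi-definite matrices of order $m\le n^2$ and norm at most $b$. Then $\norm G\le C(\norm{\e G}+b\log n)$, in expectation and with probability at least $1-n^{-20}$. Also $\lambda_{\min}(G)\ge\lambda_{\min}(\e G)/2$, except with probability $m\exp\{-\lambda_{\min}(\e G)/(8b)\}$ (Tropp, 2012, Theorem 1.1).
\item[(R5)] If $X$ is symmetric with independent centred entries $|X_{ij}|\le b_{ij}$, then for every integer $m\ge1$,
\[
\e\norm X\le C\Big\{\sum_i\Big(\sum_j\e X_{ij}^2\Big)^m\Big\}^{1/(2m)}+C\sqrt m\Big(\sum_{ij}b_{ij}^{2m}\Big)^{1/(2m)}
\]
(Lata{\l}a et al., 2018, Theorem 4.8).
\item[(R6)] A convex 1-Lipschitz function $f\ge0$ of independent variables in $[-1,1]$ satisfies $\p\{|f-(\e f^2)^{1/2}|>x\}\le Ce^{-cx^2}$ (Talagrand, 1996).
\end{enumerate}
In both cases, $\norm W^2$ and all degrees are at most $C\Delta$.

\subsection{The spectrum of the training network}

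The pruning and the star counting in the first lemma follow Benaych-Georges et al.\ (2019). The iteration of the eigenvector equation is as in Eldridge et al.\ (2017).

\begin{lemma}\label{lem:II}
In Case II, the following hold with high probability.
\begin{enumerate}
\item[(a)] $|\lambda_K|\ge\sigma-C\sqrt d$, and $\lambda_a^2\sim\ell_n$ for $K<a\le K+\log^{10}n$. If $d\le\log^{0.6}n$, then $\lambda_a^2\ge\log^{0.7}n$ for $a\le n\exp(-\log^{0.8}n)$.
\item[(b)] For $a\le K$, $u_a=u_a'+u_a''$ with $\norm{u_a'}_\infty\le e^{o(d)}n^{-1/2}$ and $\norm{u_a''}\le\log^{-20}n$.
\item[(c)] $\norm{W\hat P}+\norm{WU}+n^{-1/2}\norm{W\one}\le C\sqrt d$ and $\norm{W^2U}\le Cd$.
\item[(d)] $\lambda_au_a^TBu_a=o(d)$ for $K<a\le K+\log^{10}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W^\bullet$ be the adjacency matrix of the edges that meet a node of degree above $2d$, and let $J$ be the set of their endpoints. A given node has degree above $2d$ with probability at most $e^{-d/3}$, so $|J|\le ne^{-d/5}$. By (R2) and (R3), $\norm{W-W^\bullet}\le C\sqrt d$ and $\norm{W^\bullet}\le\{1+o(1)\}\sqrt{\ell_n}$.

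(a) Both $B$ and $\e Y$ are within $o(1)$ in norm of $I_{J^c}BI_{J^c}$, whose support is disjoint from that of $W^\bullet$. By Weyl's inequality, the singular values of $Y$ are within $C\sqrt d$ of the merged list of those of $B$ and $W^\bullet$. This gives the bound on $|\lambda_K|$, and $\lambda_{K+1}^2\le\{1+o(1)\}\ell_n$.

For $d\ll m\le\ell_n$, the probability that a node has degree at least $m$ lies between $e^{-2d}(cd)^m/m!$ and $d^m/m!$. It therefore equals $\exp[-\{1+o(1)\}m\log(m/d)]$. For two distinct nodes, the covariance of these events is at most $\rho$ times the product of the corresponding probabilities for $m-1$. By Chebyshev's inequality, the number of such nodes is at least half its mean, if the mean diverges. A fraction $c/\Delta^2$ of them have disjoint neighbourhoods, and so give orthogonal columns of $Y$ of squared norm at least $m$. Thus at least that many eigenvalues have $\lambda_a^2\ge m$. Take $m\sim\theta\ell_n$ with $\theta<1$ arbitrary, which yields $n^{1-\theta-o(1)}$ eigenvalues, and then take $m=\lceil\log^{0.7}n\rceil$.

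(b) With $m=\lceil(\log\log n)^2\rceil$, write
\[
u_a=\sum_{j<m}\lambda_a^{-j-1}W^j(\e Y)u_a+\lambda_a^{-m}W^mu_a .
\]
The last term has norm at most $(1+\epsilon/2)^{-m}$. The absolute row sums of $W$ are at most $C\Delta$, and $\norm{(\e Y)u_a}_\infty\le dn^{-1/2}$. Hence the sum has entries at most $(C\Delta)^mdn^{-1/2}=e^{o(d)}n^{-1/2}$.

(c) If the rows of $X$ have norm at most $e^{o(d)}n^{-1/2}$, then $\norm{W^\bullet X}\le\norm{W^\bullet}\norm{I_JX}_F=o(1)$. Hence $\norm{WX}\le C\sqrt d\norm X+o(1)$. Apply this to $U$, $WU$, $n^{-1/2}\one$ and $(u_1',\dots,u_K')$.

(d) Drop the index $a$, and put $\Sigma=U^TBU$ and $y=U^TW'u$. Then $(\lambda I-\Sigma)U^Tu=y$, and every eigenvalue $\beta$ of $\Sigma$ has $|\lambda-\beta|\ge c\max(|\lambda|,|\beta|)$. Therefore
\[
|\lambda u^TBu|\le C\norm y^2+o(1),\qquad \norm{(\e Y)u}\le C\norm y+o(1)\le C\sqrt d .
\]
By (c), $\lambda U^TWu=U^TW^2u+U^TW(\e Y)u$ has norm at most $Cd$. So $\norm y\le Cd/\sqrt{\ell_n}+\rho=o(\sqrt d)$.
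\end{proof}

\begin{lemma}\label{lem:spec}
In both cases, the following hold with high probability.
\begin{enumerate}
\item[(a)] $|\lambda_K|\ge\sigma/2$, $|\lambda_{K+1}|\le C\sqrt\Delta$ and $\norm{W'\hat P}\le C\sqrt d$.
\item[(b)] If $M$ has rank $K$, then $\norm E_F\le C\sqrt{Kd}$. In Case II, $\norm E_F\le\log^2n$ whatever the rank.
\item[(c)] $\norm{D_k}_F^2\le Ckd+o(nd)$ for $k>K$. For a constant $\delta_0>0$, $|\lambda_k|\ge c\sqrt d$ for $k\le\delta_0n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (R1) and Weyl's inequality, or from Lemma \ref{lem:II}.

For (b), use $E=W'\hat P-B\hat P^\perp$. If $M$ has rank $K$ and $(\beta,x)$ is an eigenpair of $B$ with $\beta\ne0$, then $(Y-\beta I)x=W'x$ and $|\beta|-|\lambda_{K+1}|\ge c|\beta|$. Hence $\norm{\beta\hat P^\perp x}\le C\norm{W'x}\le C\sqrt d$, and we sum the squares over $x$. In Case II, $\norm E_F\le\sqrt K\norm Y+\norm B_F\le Cd^{3/2}$.

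The first claim of (c) follows from (a) in Case I. In Case II it holds because $Y$ is the sum of a matrix of spectral norm at most $C\sqrt d$ and the matrix $W^\bullet+\e Y$, whose Frobenius norm is $o(\sqrt n)$. Finally, \eqref{eq:K}, \eqref{eq:V} and (b) give
\[
cnd\le\norm{W'-E}_F^2=\sum_{a>K}\lambda_a^2\le\norm{D_k}_F^2+n\lambda_k^2\qquad(k>K).
\]
Take $k=\lfloor\delta_0n\rfloor$ with $\delta_0$ small.
\end{proof}

\subsection{The signal part on the test set}

Given $Y$, the non-edges belong to $T$ independently, with probabilities $q/(1-B_{ij})\ge q$. Let $\one_T$ be the indicator matrix of $T$, and put $Z=\e(\one_T\mid Y)-q\one\one^T$. Then $Z_{ii}=-q$, while for $i\ne j$ the entry $Z_{ij}=-qW_{ij}/(1-B_{ij})$ is centred and bounded by $|W_{ij}|$.

\begin{lemma}\label{lem:signal}
With high probability, $\norm{Z\circ E}+\norm E_\infty=o(d^{3/2}/\Delta)$, and $\norm{D_k}_T^2\ge c\norm{D_k}_F^2$ for all $k<K$.
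\end{lemma}

\begin{proof}
\emph{Case II.} By Lemma \ref{lem:II}(b), each of $E$ and $D_k$, $k<K$, is the sum of a matrix with entries at most $n^{-1+o(1)}$ and a matrix of Frobenius norm at most $\log^{-10}n$. The first claim follows because $\norm Z_F^2\le Cnd$ and $\norm Z_\infty\le1$. Let $D'$ be the first summand of $D_k$. Given $Y$, $\norm{D'}_T^2$ has mean at least $q\norm{D'}_F^2-n^{-1+o(1)}$ and variance at most $n^{-2+o(1)}$. Since $\norm{D_k}_F\ge\sigma/2$, the second claim follows.

\emph{Case I, second claim.} From $P^\perp Y=P^\perp W'$ we get $\norm{P^\perp\hat P}\le C\sqrt d/\sigma$. Hence $\norm{D_k-PD_kP}_F\le C(\sqrt d/\sigma)\norm{D_k}_F$. On symmetric $K\times K$ matrices, the quadratic form $\Gamma\mapsto\norm{U\Gamma U^T}_T^2$ is a sum of independent positive forms of norm at most $2\nu^2$. Its mean is at least $q(1-\nu)\norm\Gamma_F^2$. By (R4) it is at least $c\norm\Gamma_F^2$ for all $\Gamma$, except with probability $K^2e^{-c/\nu^2}$, which tends to zero by \eqref{eq:K}. Take $\Gamma=U^TD_kU$ and $C_*$ large.

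\emph{Case I, first claim.} We use the leave-one-out method; see Abbe et al.\ (2020). Let $Y^{(i)}$ be $Y$ with row and column $i$ replaced by those of $B$. Let $\hat U^{(i)}$, $\hat\Lambda^{(i)}$ and $\hat P^{(i)}$ be its $K$ leading eigenvectors, their eigenvalues and their projection. Put
\[
\xi_i=\norm{\hat P^{(i)}W_i},\qquad \zeta_i=\norm{U_i}+\xi_i/\sqrt d ,
\]
and work on the event in (R1). Since $Y^{(i)}e_i=BPe_i$ and $\norm{B\hat U^{(i)}(\hat\Lambda^{(i)})^{-1}}\le2$, we have $\norm{\hat P^{(i)}e_i}\le2\norm{U_i}$. Thus $\norm{(Y-Y^{(i)})\hat P^{(i)}}_F\le C\sqrt d\,\zeta_i$, and the Davis--Kahan theorem gives $\norm{\hat P-\hat P^{(i)}}_F\le C\zeta_i$. Consequently
\[
\norm{\hat Pe_i}\le C\zeta_i,\qquad\norm{\hat PW'e_i}\le C\sqrt d\,\zeta_i .
\]
Now $E=\hat PW'-\hat P^\perp BP$ and $\norm{\hat P^\perp B}\le C\sqrt d$. It follows that $Ee_i$, and then $B\hat P^\perp e_i=(W'\hat P-E)e_i$, have norm at most $C\sqrt d\,\zeta_i$. Therefore
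\begin{equation}\label{eq:fact}
E_{ij}=\ip{\hat Pe_i,\hat PW'e_j}-\ip{B\hat P^\perp e_i,Pe_j}=\sqrt d\,\ip{x_i,y_j}
\end{equation}
for some vectors with $\norm{x_i},\norm{y_i}\le C\zeta_i$.

Given $Y^{(i)}$, the variable $\xi_i^2$ has mean at most $K\rho$ and variance at most $2K\rho^2+\rho\Theta_i$, where $\Theta_i=\sum_j\norm{\hat P^{(i)}e_j}^4\le K$. On the event in (R1), $\Theta_i\le C\Xi$ with $\Xi=\sum_j\zeta_j^4$. Hence
\[
\e\Xi\le8\sum_j\norm{U_j}^4+8d^{-2}\sum_j\e\xi_j^4\le CK\rho+Cd^{-1}\e\Xi ,
\]
so $\e\Xi\le CK\rho$. The conditional variance of $\xi_i^2$ thus has mean at most $CK\rho^2$.

Let $\omega\to\infty$ slowly, and put $\alpha_i=\norm{U_i}+\omega(K/n)^{1/2}$ and $J=\{i:\xi_i>\sqrt d\,\alpha_i\}$. For $i\in J$ we have $\xi_i^2>\omega^2K\rho$, and so
\[
\zeta_i^2\le\frac{4\xi_i^2}{d}\le\frac{16\{\xi_i^2-\e(\xi_i^2\mid Y^{(i)})\}^2}{d\,\omega^2K\rho}.
\]
Hence $\e\sum_{i\in J}\zeta_i^2\le C/\omega^2$, and the rows and columns of $E$ in $J$ have total Frobenius norm $o(\sqrt d)$.

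Outside $J$ we have $\zeta_i\le2\alpha_i$. By \eqref{eq:fact}, the rest of $E$ has entries at most $C\sqrt d\max_i\alpha_i^2$. By \eqref{eq:fact} and Schur's bound for entrywise products, it contributes at most $C\sqrt d\,\norm{\diag(\alpha)Z\diag(\alpha)}$ to $\norm{Z\circ E}$. We have $\max_i\alpha_i^2\le4\omega^2\nu$ and $\sum_i\alpha_i^2\le4\omega^2K$. So (R5) with $m=\lceil\log(eK/\nu)\rceil$ gives
\[
\e\norm{\diag(\alpha)Z\diag(\alpha)}\le C\omega^2\big\{(K\rho\nu)^{1/2}+\nu\log^{1/2}(eK/\nu)\big\}.
\]
This tends to zero by Assumption \ref{ass:coh} and \eqref{eq:K}, if $\omega$ grows slowly enough.
\end{proof}

\subsection{The noise part on the test set}

The following proposition is the main step.

\begin{proposition}\label{prop:key}
There is a constant $\delta\in(0,\delta_0]$ with the following property. Put $k_0=\lfloor\delta n\rfloor$ if $d\le n/\log^5n$, and $k_0=\lfloor n^{0.9}\rfloor$ otherwise. With high probability,
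\[
\norm{D_k}_T^2\ge c\,\frac d\Delta\,\norm{D_k}_F^2\qquad(K<k\le k_0).
\]
\end{proposition}

For a given $k$, write $D=D_k$, $r=k-K$ and $t=|\lambda_k|$, and let $\Pi$ project onto the range of $D$. By Lemma \ref{lem:spec},
\[
D=Y\Pi,\qquad YD=DY=D^2,\qquad c\sqrt d\le t\le\norm D\le C\sqrt\Delta,\qquad\norm D_F^2\ge rt^2 .
\]

\subsubsection*{Degrees up to $n/\log^5n$}

Put $s=\lceil\log^{1/5}n\rceil$. Call a symmetric matrix $X$ \emph{admissible} if it vanishes outside the diagonal, the edges, and at most $s$ further unordered pairs. Let $\Lambda_i=X_{ii}$, let $S$ be the off-diagonal part of $X$, and put $g_j=\ip{W_j,S_j}$ and
\[
\cQ(X)=\sum_j\big(v_j\norm{S_j}^2-g_j^2\big)+\frac12\sum_{ij}W_{ij}^2(\Lambda_i-\Lambda_j)^2 .
\]
All terms of $\cQ$ are nonnegative. The proof of the next lemma uses decoupling and random restriction, in the spirit of Rudelson \& Vershynin (2007).

\begin{lemma}\label{lem:form}
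If $d\le n/\log^5n$, then with high probability, uniformly over admissible $X$,
\begin{align}
\tfrac12\norm{WX-XW}_F^2&=\cQ(X)+o(d)\norm X_F^2,\label{eq:f1}\\
\norm{WX}_F^2&\le2\textstyle\sum_jv_j\norm{X_j}^2+o(d)\norm X_F^2,\label{eq:f2}\\
\sqrt\Delta\,\norm{PX}_F+\norm{PWX}_F&=o(\sqrt d)\norm X_F .\label{eq:f3}
\end{align}
\end{lemma}

\begin{proof}
Separating the terms with repeated indices gives
\begin{align*}
\norm{WX}_F^2&=\sum_jv_j\norm{X_j}^2+\sum_jg_j^2-\sum_{ij}W_{ij}^2S_{ij}^2+\tau_1+2\tau_3,\\
\tr(XWXW)&=2\sum_jg_j^2-\sum_{ij}W_{ij}^2S_{ij}^2+\sum_{ij}W_{ij}^2\Lambda_i\Lambda_j+\tau_2+2\tau_4,
\end{align*}
where the following sums run over distinct indices:
\begin{align*}
\tau_1&=\sum S_{ij}W_{jk}W_{kl}S_{il},&\tau_2&=\sum S_{ij}W_{jk}W_{il}S_{lk},\\
\tau_3&=\sum S_{ij}W_{jk}W_{ki}\Lambda_i,&\tau_4&=\sum S_{ij}W_{jk}W_{ki}\Lambda_k .
\end{align*}
The left side of \eqref{eq:f1} is $\norm{WX}_F^2-\tr(XWXW)$, and $g_j^2\le v_j\norm{S_j}^2$. So \eqref{eq:f1} and \eqref{eq:f2} follow once each of the four sums is $o(d)\norm X_F^2$.

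Write one of them as $\tau=\sum_{e,f}S_e\Phi_{ef}X_f$, with $e=(i,j)$. The matrix $\Phi$ is symmetric for $\tau_1$ and $\tau_2$, and has only diagonal pairs as columns for $\tau_3$ and $\tau_4$. Let $\Phi'$ keep the columns of $\Phi$ that are edges or diagonal pairs, and let $\Phi''$ keep the rows of $\Phi'$ that are edges. Suppose $\kappa$ bounds the entries of $\Phi$, the row norms of $\Phi'$, and $\norm{\Phi''}$. Then $|\tau|\le Cs\kappa\norm X_F^2$, so it suffices to find $\kappa=o(d/s)$.

Let $d\le\log^5n$. By a first moment bound, no subgraph on at most ten nodes has more edges than nodes. So the number of paths of length at most three between two nodes is bounded, as is the number of triangles at a node. Use $|W_{ij}|\le Y_{ij}+\rho$. The entries of $\Phi$, the absolute row sums of $\Phi'$ and the absolute column sums of $\Phi''$ are then at most these counts plus $C(\rho\Delta^2+\rho^2n\Delta)=o(1)$. Hence we may take $\kappa=C$.

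Let $d>\log^5n$, so that we are in Case I. By Bernstein's inequality, with probability at least $1-n^{-20}$, for all $j\ne l$,
\[
|(W^2)_{jl}|\le C(d\rho\log n)^{1/2}+C\log n,\qquad\sum_kW_{jk}^2(Y_{kl}+W_{kl}^2)\le C(d\rho+\log n).
\]
The degrees and the $v_j$ are at most $Cd$. So the squared entries of $\Phi$ and the squared row norms of $\Phi'$ are at most
\[
b=Cd(d\rho\log n+\log^2n)\le Cd^2/\log^3n .
\]
Also $\norm\Phi\le C\norm W^2\le Cd$. Indeed, up to restriction and transposition, $\Phi$ is a signed sum of boundedly many of the maps taking $X$ to $WXW$, $XW^2$, $(v_jX_{ij})$, $(W_{ij}g_i)$ and $(W_{ij}^2X_{ij})$.

Colour the node pairs red or blue by fair coins. Let $\tilde\Phi$ be the matrix $\Phi'$ of the blue subgraph, restricted to the rows that are red edges. Every term of $\tau$ involves three or four distinct pairs, so $\Phi''$ is $8$ or $16$ times the average of $\tilde\Phi$ over colourings. The bounds above hold for the blue subgraph, which is independent of the red edges. Apply (R4) to $\tilde\Phi^T\tilde\Phi$ conditionally on the blue subgraph, grouping the rows $(i,j)$ and $(j,i)$. With Jensen's inequality this gives
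\[
\e\norm{\Phi''}^2\le C(\rho d^2+b\log n)\le Cd^2/\log^2n .
\]
Hence we may take $\kappa=d/\sqrt{\log n}$.

For \eqref{eq:f3}, the column $X_j$ is supported on the set $J$ of neighbours of $j$ and at most $s+1$ further nodes. It suffices to show that the corresponding rows of $\sqrt\Delta\,U$ and of $WU$ form matrices of norm $o(\sqrt d)$. For $d\le\log^5n$ this is clear, since there are $n^{o(1)}$ such rows, each of norm at most $n^{-1/2+o(1)}$. For $d>\log^5n$, let $W^{(j)}$ be $W$ with row and column $j$ set to zero. By Bernstein's inequality and $\norm{U_i}^2\le\rho$, the rows of $WU$ and $W^{(j)}U$ have squared norm at most $CK\rho\log^2n$. As $J$ is independent of $W^{(j)}$, (R4) gives
\[
\norm{I_JU}^2\le C\rho\log n,\qquad\norm{I_JW^{(j)}U}^2\le C(\rho d+K\rho\log^3n)=o(d).
\]
Finally $\norm{I_J(W-W^{(j)})U}^2\le v_j\norm{U_j}^2=o(d)$, and the $s+1$ further rows are negligible.
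\end{proof}

For a small constant $\eta>0$, let $\cM=\{j:v_j\ge\eta d\}$. Call $j\in\cM$ \emph{good} if $\norm{I_\cM W_j}^2\ge c_1v_j$, and \emph{bad} otherwise. Here $c_1\le1/2$ is a small constant independent of $\eta$.

\begin{lemma}\label{lem:graph}
With high probability, the following hold.
\begin{enumerate}
\item[(a)] $\sum_{ij}W_{ij}^2\min(x_i^2,x_j^2)\le2\sqrt d\,\norm x^2+C\rho\norm x_1^2$ for all $x\in\mathbb R^n$.
\item[(b)] If $d>\log^{0.6}n$, there are no bad nodes. Otherwise there are at most $n\exp(-\log^{0.9}n)$, and none has $v_j\ge\eta\log^{0.7}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A set of $m$ nodes spans more than $y=m\sqrt d+e^2\rho m^2$ edges with probability at most $\{e\rho m^2/(2y)\}^y$. For large $d$ this is at most $(en/m)^{-3m}$, so with high probability no set does. Integrate this bound over the level sets of $x_i^2$, and use $W_{ij}^2\le Y_{ij}+\rho^2$ and $\min(x_i^2,x_j^2)\le|x_ix_j|$.

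(b) Passing to a subsequence, we may suppose that $d/\log n$ diverges or is bounded. In the first case, let $J=\{i:V_i\ge cd/2\}$ with $c$ from \eqref{eq:V}. Then $\sum_{i\in J}V_{ij}\ge cV_j/2-2\rho$. By Bernstein's inequality, $v_j$ and $\norm{I_JW_j}^2$ are within $o(d)$ of their means for all $j$. So $J\subset\cM$ for small $\eta$, and all nodes of $\cM$ are good.

In the second case Assumption \ref{ass:deg}(a) holds, and $\sum_i|W_{ij}^2-Y_{ij}|=o(1)$ for all $j$. A bad node with $v_j\ge x$ therefore has at least $m=\lceil x/3\rceil$ neighbours of degree at most $\eta d+1$. Take a union bound over these neighbours, and count only their edges to the remaining nodes. For $\eta\le p\gamma/4$ and $m\le\log^2n$, the probability is at most $(d^m/m!)e^{-cdm}\le e^{-cdm/2}$. Apply Markov's inequality with $x=\eta d$ and with $x=\eta\log^{0.7}n$, recalling that $d^2\ge\log n/\log\log n$.
\end{proof}

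\begin{proof}[Proof of Proposition \ref{prop:key} for $d\le n/\log^5n$]
Obtain $R$ from $D$ by setting to zero the diagonal, the edges, and the $s$ remaining unordered pairs with the largest $|D_{ij}|$. Then $X=D-R$ is admissible. We claim that for a small constant $\theta>0$,
\begin{equation}\label{eq:R}
\norm R_F^2\ge\theta\,(d/\Delta)\norm D_F^2 .
\end{equation}
Suppose not. We have $\norm{\e Y-PB}\le2$ and $PBD=PD^2-PW'D$. Substituting $D=X+R$ and using \eqref{eq:f3},
\[
\norm{(\e Y)D}_F\le C\sqrt\Delta\,\norm R_F+o(\sqrt d)\norm D_F\le C(\theta d)^{1/2}\norm D_F .
\]
Since $D$ commutes with $Y$, we have $WX-XW=D(\e Y)-(\e Y)D-WR+RW$. Hence \eqref{eq:f1} gives
\begin{equation}\label{eq:Q}
\cQ(X)\le C\theta d\norm D_F^2 .
\end{equation}
We now show that every part of $X$ is small. Put $x=\log^{0.7}n$ if $d\le\log^{0.6}n$ and $t^2\ge\log^{0.7}n$, and $x=d$ otherwise. Then $d\le x\le Ct^2$. Let $\cH=\{j:v_j\ge\eta x\}\subset\cM$.

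\emph{Entries outside $\cH$.} The matrix $X'=I_{\cH^c}XI_{\cH^c}$ is admissible, and
\[
\norm{X'}_F^2=\ip{X',Y\Pi}\le\sqrt r\,\norm{WX'}_F+\norm{X'}_F\norm{(\e Y)D}_F/t .
\]
By \eqref{eq:f2}, $\norm{X'}_F^2\le C(\eta+\theta)\norm D_F^2$, with $C$ independent of $\eta$. Fix $\eta$ so small that $C\eta\le1/4$. Constants may now depend on $\eta$.

\emph{Off-diagonal entries inside $\cM$.} Put $a_j=g_j/v_j$ for $j\in\cM$, and $a_j=0$ otherwise. For $j\in\cM$ we have $v_j\norm{S_j}^2-g_j^2=v_j\norm{S_j-a_jW_j}^2$, so \eqref{eq:Q} gives
\begin{equation}\label{eq:a}
\sum_{j\in\cM}\norm{S_j-a_jW_j}^2\le C\theta\norm D_F^2 .
\end{equation}
If $i,j\in\cM$ and $|a_j|\le|a_i|$, then $S_{ij}^2\le2(S_{ij}-a_jW_{ij})^2+2W_{ij}^2\min(a_i^2,a_j^2)$. By Lemma \ref{lem:graph}(a),
\[
\norm{I_\cM SI_\cM}_F^2\le C\theta\norm D_F^2+C\sqrt d\,\norm a^2+C\rho\norm a_1^2 .
\]
Here $\norm a^2\le C\norm D_F^2/d$. Since $\sum_iY_{ij}D_{ij}=(D^2)_{jj}$ and $S_j$ has at most $C\Delta$ nonzero entries, $|g_j|\le(D^2)_{jj}+C\rho\sqrt\Delta\,\norm{D_j}$. Summing over $j$ and using Lemma \ref{lem:spec}(c),
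\[
\rho\norm a_1^2\le C\Big(\frac{\norm D_F^2}{nd}+\frac{\rho^2\Delta}{d}\Big)\norm D_F^2\le C\delta\norm D_F^2 .
\]
Thus $\norm{I_\cM SI_\cM}_F^2\le C(\theta+\delta)\norm D_F^2$.

\emph{Columns in $\cH$.} If $j$ is good, then
\[
\norm{S_j}\le\norm{S_j-a_jW_j}+C\norm{a_jI_\cM W_j}\le C\norm{S_j-a_jW_j}+C\norm{I_\cM S_j}.
\]
By \eqref{eq:a} and the previous step, the good columns contribute at most $C(\theta+\delta)\norm D_F^2$. By Lemma \ref{lem:graph}(b), $\cH$ contains bad nodes only if $d\le\log^{0.6}n$ and $t^2<\log^{0.7}n$. In that event Lemma \ref{lem:II}(a) gives $r\ge n\exp(-\log^{0.8}n)/2$. The bad columns then contribute at most $C\Delta n\exp(-\log^{0.9}n)=o(\norm D_F^2)$.

\emph{Diagonal entries in $\cM$.} We have $\Lambda_j^2\le2(\Lambda_i-\Lambda_j)^2+2\min(\Lambda_i^2,\Lambda_j^2)$, and $(\sum_j|\Lambda_j|)^2\le\norm D_*^2\le\delta n\norm D_F^2$. By \eqref{eq:Q} and Lemma \ref{lem:graph}(a),
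\[
\eta d\sum_{j\in\cM}\Lambda_j^2\le\sum_{ij}W_{ij}^2\Lambda_j^2\le C(\theta+\delta)d\norm D_F^2 .
\]

Adding these bounds gives $\norm D_F^2\le\{1/4+C(\theta+\delta)\}\norm D_F^2$, which is false for small $\theta$ and $\delta$. This proves \eqref{eq:R}.

Finally, condition on $Y$. Let $\vartheta\le C\Delta$ be the $s$th largest value of $D_e^2$ over unordered non-edges $e$, and let $y$ be the sum of $\min(D_e^2,\vartheta)$ over these pairs. Then $y\ge\max(s\vartheta,\norm R_F^2/2)$. By Chernoff's inequality, $\norm D_T^2\ge qy$ except with probability
\[
\exp(-cy/\vartheta)\le\exp[-c\max\{s,r(d/\Delta)^2\}].
\]
The sum of these probabilities over $r\ge1$ is at most $Cse^{-cs}\log^2n$, which tends to zero.
\end{proof}

\subsubsection*{Degrees above $n/\log^5n$}

We are now in Case I, and $K\le n^{0.51}$ by \eqref{eq:K}. For a set $J$ of nodes, let $Q$ project onto the span of the columns of $I_J$ and $U$. Part (a) below is a version of the max-norm bounds of Foygel \& Srebro (2011).

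\begin{lemma}\label{lem:dense}
If $d>n/\log^5n$, the following hold with high probability.
\begin{enumerate}
\item[(a)] Every symmetric $X$ of the form $X_{ij}=\ip{x_i,y_j}$ with $\norm{x_i},\norm{y_j}\le1$ satisfies $\norm X_F^2\le C\norm X_T^2+Cn\log^3n$.
\item[(b)] Uniformly over $|J|\le n^{0.96}$ and vectors $x$ supported on $J$,
\[
\norm{QWQ}=o(\sqrt d),\qquad\norm{Q^\perp W^2x}\ge c\sqrt d\,\norm{Wx}-o(d)\norm x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\theta\in[1/(2n),1]$ be a power of $2$. By the Johnson--Lindenstrauss lemma and rounding, $X$ is within $\theta/4$ entrywise of a member $X'$ of a fixed family of at most $\exp(Cn\theta^{-2}\log^2n)$ matrices. For a fixed set $F$ of unordered pairs, $|F\cap T|\ge q|F|/2-y$ except with probability $e^{-y}$. A union bound over the sets $\{e:|X'_e|\ge3\theta/4\}$ gives, for all $X$ and $\theta$,
\[
\#\{e\in T:|X_e|\ge\theta/2\}\ge(q/2)\,\#\{e:|X_e|\ge\theta\}-Cn\theta^{-2}\log^2n .
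\]
Multiply by $\theta^2$ and sum over $\theta$. The diagonal and the entries below $1/n$ contribute at most $n+1$ to $\norm X_F^2$.

(b) The sets $J$, together with $1/n$-nets of the unit spheres in the ranges of $I_J$ and $Q$, give at most $\exp(Cn^{0.96}\log n)$ choices. It therefore suffices to treat a fixed $J$ and a fixed unit vector, with failure probability $C\exp(-cn^{0.98})$. Hoeffding's inequality gives $|x^TWx|\le n^{0.49}=o(\sqrt d)$, which proves the first bound.

For the second, put $y=I_{J^c}Wx$ and $\Gamma=Q^\perp I_{J^c}WI_{J^c}$. By the first bound, $\norm{Wx-y}=o(\sqrt d)$ and $\norm{Q^\perp W^2x-\Gamma y}=o(d)$. Condition on $W_0=I_{J^c}WI_{J^c}$. With high probability, for all $J$ at once, $\norm{W_0}\le C\sqrt d$ and $\norm{W_0e_i}^2\ge V_i-o(d)$ for $i\notin J$. The coordinates $y_i$, $i\notin J$, are independent of $W_0$ and of each other, and are centred with variances $\sum_jV_{ij}x_j^2\le\rho$. Hence, by \eqref{eq:V},
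\[
\e(\norm{\Gamma y}^2\mid W_0)\ge\sum_{i\notin J}\e y_i^2\,\{V_i-o(d)\}-\rho\norm{QW_0}_F^2\ge c\,d\,\e\norm y^2-o(d^2).
\]
Both $\norm y$ and $\norm{\Gamma y}$ are convex functions of the entries of $I_{J^c}WI_J$, with Lipschitz constants $1$ and $C\sqrt d$. Apply (R6) with deviation $n^{0.49}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $d>n/\log^5n$]
Suppose that $\norm D_T\le\theta\norm D_F$ for a small constant $\theta$. Write $F\approx_mF'$ if
\[
\norm{F-F'}_F\le C(\theta+\sqrt d/\sigma)\,d^{m/2}\norm D_F .
\]
Put $\tau=(r/n)^{1/2}/\log^2n$ and $J=\{i:\Pi_{ii}>\tau\}$, so that $|J|\le r/\tau\le n^{0.96}$. Since $D_{ij}=\ip{\Pi e_i,D\Pi e_j}$, Lemma \ref{lem:dense}(a) gives
\[
\norm{I_{J^c}DI_{J^c}}_F^2\le C\norm D_T^2+C\norm D^2\tau^2n\log^3n\le C\theta^2\norm D_F^2 .
\]
Thus $DI_{J^c}\approx_0X$, where $X=I_JDI_{J^c}$.

We have $\norm{P\Pi}\le\norm{B\Pi}/\sigma\le C\sqrt d/\sigma$ and $D^{m+1}=P^\perp W'D^m+PD^{m+1}$. Hence $D^{m+1}\approx_mP^\perp WD^m$ for $m=1,2$. Using $\norm{QWQ}=o(\sqrt d)$ twice, we obtain
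\[
D^2I_{J^c}\approx_1P^\perp WX\approx_1WX,\qquad I_{J^c}D^3I_{J^c}=(DI_{J^c})^TD^2I_{J^c}\approx_2X^TWX\approx_20 .
\]
As $Q^\perp=Q^\perp P^\perp=Q^\perp I_{J^c}$, it follows that
\[
Q^\perp W^2X\approx_2Q^\perp WD^2I_{J^c}\approx_2Q^\perp D^3I_{J^c}\approx_20 .
\]
Lemma \ref{lem:dense}(b), applied to each column of $X$, now gives $WX\approx_10$. Therefore $D^2I_{J^c}\approx_10$, and $DI_{J^c}\approx_00$ because $t\ge c\sqrt d$. So $D\approx_0I_JD$, and
\[
I_JD^2\approx_1I_JP^\perp WI_JD\approx_10 .
\]
Altogether $D^2\approx_10$. For small $\theta$ and large $C_*$, this contradicts $\norm{D^2}_F\ge t\norm D_F$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

For every $k$,
\begin{equation}\label{eq:loss}
p^2(L_k-L_K)=\norm{D_k}_T^2+2\ip{D_k,E}_T-2p\ip{D_k,A-M}_T .
\end{equation}
We first show that with high probability, for all candidates $k\ne K$,
\begin{equation}\label{eq:cross}
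|\ip{D_k,E}_T|\le\tfrac14\norm{D_k}_T^2 .
\end{equation}

For $k\le k_0$, Lemma \ref{lem:spec} gives $\norm{D_k}_F^2\ge c|k-K|d$ and $\norm{D_k}_*\le C\norm{D_k}_F^2/\sqrt d$. Given $Y$, the variable $\ip{D_k,E}_T$ has mean $q\ip{D_k,E}+\ip{D_k,Z\circ E}$. Let $\epsilon_n\to0$ be such that the bound in Lemma \ref{lem:signal} is $\epsilon_nd^{3/2}/\Delta$. By Hoeffding's inequality, a deviation from the mean by $\sqrt{\epsilon_n}(d/\Delta)\norm{D_k}_F^2$ has probability at most $2\exp(-c|k-K|/\epsilon_n)$. The sum of these probabilities tends to zero. Hence, uniformly in $k\le k_0$,
\begin{equation}\label{eq:mean}
\ip{D_k,E}_T=q\ip{D_k,E}+o(d/\Delta)\norm{D_k}_F^2 .
\end{equation}

\emph{Ranks $k<K$.} By Lemma \ref{lem:spec}(a),
\[
|\ip{D_k,E}|=|\ip{D_k,W'\hat P}|\le C\sqrt d\,\norm{D_k}_*\le C(\sqrt d/\sigma)\norm{D_k}_F^2 .
\]
So \eqref{eq:cross} follows from \eqref{eq:mean} and Lemma \ref{lem:signal}.

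\emph{Ranks $K<k\le k_0$.} Now $\ip{D_k,E}=-\sum_{K<a\le k}\lambda_au_a^TBu_a$. In Case I, $|u_a^TBu_a|\le\norm{Bu_a}^2/\sigma\le Cd/\sigma$, so $|\ip{D_k,E}|\le C(\sqrt d/\sigma)\norm{D_k}_F^2$. In Case II with $k-K\le\log^{10}n$, Lemma \ref{lem:II}(a) and (d) give $\ip{D_k,E}=o(d/\Delta)\norm{D_k}_F^2$. In both situations, \eqref{eq:cross} follows from \eqref{eq:mean} and Proposition \ref{prop:key}. In Case II with $k-K>\log^{10}n$, Proposition \ref{prop:key} gives $\norm{D_k}_T^2\ge c\log^9n$. As $\norm E_F\le\log^2n$, the Cauchy--Schwarz inequality gives \eqref{eq:cross}.

\emph{Ranks $k>k_0$.} These are candidates only when $M$ has rank $K$. Given $Y$, the sum $\sum_{(i,j)\in T}(1-B_{ij})(D_k)_{ij}$ has mean
\[
q\sum_{i\ne j}(1-Y_{ij})(D_k)_{ij}=q\big(\one^TD_k\one-\tr D_k-\norm{D_k}_F^2\big).
\]
By Hoeffding's inequality, it is within $C\norm{D_k}_F\sqrt{\log n}$ of this mean for all $k$. We have $\norm{D_k}_F\le C\sqrt{nd}$ and $|\tr D_k|\le Cn\sqrt d$. Moreover, since $Y-Y_K=W'-E$,
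\[
|\one^TD_k\one|\le\sqrt n\,\norm{(W'-E)\one}\le Cn\sqrt{Kd}.
\]
The sum is at most $n\norm{D_k}_T$ in absolute value, and so
\[
\norm{D_k}_T\ge q\norm{D_k}_F^2/n-C\sqrt{Kd}\ge c\,k_0d/n-C\sqrt{Kd}.
\]
If $d\le n/\log^5n$, then $k_0/n\sim\delta$ and $\sqrt{Kd}\le d\,(\sqrt d/\sigma)$. Otherwise $\sqrt{Kd}=o(k_0d/n)$, because $K\le n^{0.51}$. In either event, with $C_*$ large, $\norm{D_k}_T\ge c\,k_0d/n\ge4\norm E_F$. This gives \eqref{eq:cross}.

All the events used so far depend only on $\Omega$ and $Y$. Given these, the test entries of $A$ are independent with means $M_{ij}$. Thus $\ip{D_k,A-M}_T$ is centred, with variance at most $2\rho\norm{D_k}_T^2$. By \eqref{eq:loss}, \eqref{eq:cross} and Chebyshev's inequality, the conditional probability that $L_k\le L_K$ for some candidate $k\ne K$ is at most
\[
\sum_{k\ne K}\frac{C\rho}{\norm{D_k}_T^2}\le\frac{C\Delta}{nd}\sum_{k\le k_0,\,k\ne K}\frac1{|k-K|}+\frac{Cn^2}{k_0^2d}\longrightarrow0 .
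\]
Since $N$ is fixed, with high probability $K$ is the unique minimizer of the loss in every split, and hence of the average loss. \qed

\end{document}
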